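\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\gate}{\mathsf{g}}

\begin{document}
\sloppy

\title{Pebble tree-walking automata are not closed under complementation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that there is a tree language
recognized by a nondeterministic tree-walking automaton without pebbles,
whose complement is not recognized by any nondeterministic tree-walking automaton
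with any number of nested pebbles.
Hence pebble automata can be neither complemented nor determinized,
and deterministic, positive and unrestricted monadic transitive closure logics
are pairwise different on finite trees.
Furthermore, the hierarchy obtained by repeated complementation is infinite.
It is also shown that unambiguous tree-walking automata cannot be determinized,
which answers a question of Martynova and Okhotin.
\end{abstract}

\section{Introduction}

A tree-walking automaton, a model due to Aho and Ullman~\cite{AU},
reads a tree with a single head that moves along the edges.
Boja\'nczyk and Colcombet~\cite{BCdet,BCreg} showed
that the deterministic automata (DTWA) are weaker than the nondeterministic ones (NTWA),
and that the latter miss some regular tree languages.
Martynova and Okhotin~\cite{MO} then found an NTWA language
whose complement is not an NTWA language.
As they noted, one pebble is enough to recognize that complement, even deterministically.
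This leaves the possibility that pebbles always suffice for complementation.

Automata with nested pebbles were introduced by Engelfriet and Hoogeboom~\cite{EH99}.
The same authors~\cite{EH07} proved that the deterministic ones
capture first-order logic with monadic deterministic transitive closure (FO+DTC),
and that the nondeterministic ones capture
first-order logic with positive occurrences of monadic transitive closure (FO+posTC).
The deterministic family is closed under complementation~\cite{EH07,MSS}.
For the nondeterministic family this was left open in~\cite{EH07};
it amounts to asking whether FO+posTC is as powerful as the full logic FO+TC.
Boja\'nczyk et al.~\cite{BSSS} separated pebble automata from regular languages,
and, for each $k$, constructed an NTWA language, depending on $k$,
that is not recognized by any deterministic $k$-pebble automaton.
Ten Cate and Segoufin~\cite{tCS} separated FO+TC from regular languages.

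This paper presents a single NTWA language
whose complement is not recognized by any pebble automaton (Theorem~\ref{thm_main}).
This strengthens the main theorem of~\cite{MO} from no pebbles to arbitrarily many,
and shows that
$\text{FO+DTC} \subsetneq \text{FO+posTC} \subsetneq \text{FO+TC}$.
Non-closure persists at every level
of the hierarchy of nested complementations (Theorem~\ref{thm_hierarchy}).

The last result concerns unambiguous automata (UTWA),
those with at most one accepting computation on each tree.
They were proved weaker than NTWA in~\cite{MO},
where their relation to DTWA was named as the most important remaining question.
Here they are proved stronger than DTWA (Theorem~\ref{thm_utwa}).

Several ideas are taken from earlier work.
Building trees out of idempotent patterns
is the method of Boja\'nczyk and Colcombet~\cite{BCdet,BCreg}.
Treating all pebbles but one as an oracle follows~\cite{BSSS,tCS}.
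The goal of reproducing every computation on one pattern
on a pattern with a different meaning is as in~\cite{MO}.
The lanes of Section~\ref{sec_lanes} are the recurrent classes
used in OpenAI's recent exponential lower bound
for complementing two-way automata on strings~\cite{OAI1}.
The main new ingredient is the analysis of tracks
in Sections~\ref{sec_gate}--\ref{sec_passing}.

\section{Trees, tree-walking automata and tests}

Trees are finite, binary and labelled.
Symbols of rank one and three serve as abbreviations:
$f(t)$ stands for $f(t,\#)$, and $f(t_1,t_2,t_3)$ for $f(t_1,f'(t_2,t_3))$.
A \emph{context} is a tree with one hole $\square$;
substitution is denoted by $C[t]$ and $CC'$.
Every node has an edge above it, and the edge above the root is the \emph{top edge}.
The edges at a node are numbered $0$ (above), $1$ and $2$.

\begin{definition}
A \emph{test} is a regular language of trees with a marked node,
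the mark being a part of the label.
A \emph{walker} has a finite set of states $Q$, with initial and accepting states,
and finitely many transitions $(p,i,q,j,K)$, where $K$ is a test.
A configuration is a state together with an edge.
The transition is available at a node $v$ if the input tree with $v$ marked is in $K$,
and it leads from state $p$ on edge $i$ of $v$ to state $q$ on edge $j$ of $v$.
A tree is accepted if an accepting state on the top edge
is reachable from an initial state on the top edge.

The class of languages recognized by walkers with tests from a class $\K$
is denoted by $\W(\K)$.
\end{definition}

All these languages are regular,
since reachability is definable in monadic second-order logic.
A test is \emph{local} if it asks only about the label of the marked node
and about whether it is the root, a left child or a right child.
An NTWA is the same as a walker with local tests.

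A $k$-pebble automaton is an NTWA that may drop up to $k$ pebbles on the nodes it visits,
detect them, and lift the one dropped last.
Requiring the head to be at the pebble being lifted
does not change the expressive power~\cite{BSSS}, and this is assumed.
The existence of a computation from dropping the first pebble in state $p$
to lifting it in state $q$ is then a test recognized by a $(k-1)$-pebble automaton.
Conversely, any such test can be performed using a pebble as the mark.
Thus, pebble automata recognize exactly the class $\PP_1$,
defined as the least class that contains the local tests and is closed under $\W$.

\begin{definition}
Let $\K$ be a finite family of regular languages, taken over a common alphabet.
For trees, let $s \leqslant t$ if $C[s] \in K$ implies $C[t] \in K$
for all $K \in \K$ and all contexts $C$.
For contexts, let $C \leqslant C'$ if $C[t] \leqslant C'[t]$ for all $t$.
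The equivalence classes of these preorders are called \emph{types},
and are denoted by $\tau(t)$ and $\tau(C)$.
\end{definition}

There are finitely many types, they are partially ordered,
and substitution is monotone on them.

\section{Separating language}

Fix a set of trees called \emph{atoms}, each declared true or false.
\emph{Formulas} $t$ and \emph{blocks} $H$ are defined by
\[
	t ::= \text{atom} \mid \gate(H),
	\qquad
	H ::= \la(t) \mid \lb(t) \mid \lo(H,H) \mid {\to}(H,H) \mid {\leftrightarrow}(H,H).
\]
The \emph{inputs} of a block are its nodes labelled with $\la$ or $\lb$,
apart from those inside its subformulas.
An input is true if the formula beneath it is true.
An $\la$-input and a $\lb$-input are \emph{adjacent}
if their lowest common ancestor is labelled with $\leftrightarrow$,
or if it is labelled with $\to$ and the $\la$-input is the left one of the two.
The formula $\gate(H)$ is true if $H$ has two adjacent true inputs.

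Let $L$ be the set of true formulas over two atoms,
a false leaf $0$ and a true leaf $1$.

\begin{theorem}\label{thm_main}
The language $L$ is recognized by an NTWA without pebbles.
Its complement is not recognized by any nondeterministic pebble automaton.
\end{theorem}

The NTWA first checks, by a depth-first traversal, that the tree is a formula,
and then verifies this formula as follows.
At $1$ it succeeds, and at $0$ it is stuck.
At $\gate$ it descends to some $\la$-input and starts verifying the formula beneath it.
Whenever a subformula has been verified, the automaton looks at the label of its parent.
If this is $\la$, it climbs within the block,
crosses from one child of some node to the other in a direction shown by the label of this node,
descends to a $\lb$-input, and starts verifying the formula beneath it.
If this is $\lb$, it climbs to the nearest $\gate$, which is thereby verified.
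No stack is needed, because the label of the parent tells how to proceed.

For the second part of the theorem,
all alphabets are assumed to contain the symbols used in formulas.
Call a class of regular languages \emph{blind}
if for each of its finite subfamilies
there are a false formula $t_0$ and a true formula $t_1$ with $t_0 \leqslant t_1$.

\begin{mainlemma}
For every set of atoms, if a class $\K$ is blind, then so is $\K \cup \W(\K)$.
\end{mainlemma}

The class of local tests is blind, as witnessed by $0$ and $1$.
By induction, $\PP_1$ is blind.
So every pebble automaton that accepts all false formulas also accepts a true one,
and Theorem~\ref{thm_main} follows.
Since deterministic pebble automata and FO+TC are closed under complementation,
there is the following consequence.

\begin{corollary}
The language $L$ is not recognized by any deterministic pebble automaton.
On finite trees,
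$\mathrm{FO{+}DTC} \subsetneq \mathrm{FO{+}posTC} \subsetneq \mathrm{FO{+}TC}$.
\end{corollary}

The Main Lemma is proved in the next four sections.
It is first shown that the computations which go deep into a false formula
reduce to a few \emph{tracks},
and that each track visits every subformula on which the value depends.
Next, a false formula is constructed in which two subformulas can be made true one at a time,
but not together, without changing the value.
The tracks for these two changes are then recombined
into paths through the true formula with both changes made.

\section{Idempotent contexts, lanes and tracks}\label{sec_lanes}

Fix a finite family $\K$, and a walker with tests from $\K$
and with a set $Q$ of $n$ states.
For a tree $t$ placed under a context of type $\kappa$,
let $\beta_\kappa(t) \subseteq Q \times Q$ be the reachability relation on the top edge of $t$,
using only transitions at the nodes of $t$.
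Assuming that there is a false $t_0$ and a true $t_1$ with $t_0 \leqslant t_1$,
the goal is to find such a pair that also satisfies
\begin{equation}\label{eq_goal}
	\beta_\kappa(t_0) \subseteq \beta_\kappa(t_1) \quad \text{for all } \kappa.
\end{equation}
Then replacing $t_0$ with $t_1$ preserves acceptance.
Applied to the disjoint union of finitely many walkers, this gives the Main Lemma.

For a context $C$ placed between a context of type $\kappa$ and a tree of type $\theta$,
there are four similar relations:
$C^\downarrow$ from the top edge to the hole, $C^\uparrow$ from the hole to the top edge,
$C^\top$ from the top edge to itself, and $C^\bot$ from the hole to itself.
Relations are composed from left to right.
All these relations are monotone in $\kappa$ and $\theta$.
More generally, replacing a subtree with a greater one
disables no transitions outside this subtree.
Two trees or two contexts are \emph{equivalent} ($\equiv$)
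if they have the same type and the same relations for all $\kappa$ and $\theta$.
This is a congruence of finite index.

A formula with a hole in place of a subformula is a \emph{critical context}
if $C[t]$ always has the same truth value as $t$.
Up to equivalence, critical contexts form a finite semigroup.
Fix a critical context $e$ that represents an idempotent in its minimal ideal.
Then the contexts $eCe$, with $C$ critical, form a group with identity $e$.
For such a context $G$, let $\overline{G}$ be an inverse of the same form.

A formula $t$ is \emph{padded} if $t \equiv e[t]$.
An \emph{environment} is a pair $(\kappa,\theta)$
with $\kappa\tau(e)=\kappa$ and $\tau(e)\theta=\theta$.
The environment of an edge consists of the types above and below it.
In a given environment, define
\[
	R=(e^\top \cup e^\bot)^*, \qquad D=R\,e^\downarrow R, \qquad U=R\,e^\uparrow R.
\]
Since $e \equiv ee$, the pairs in $R$ are realized by computations
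at every edge with $e$ directly above it and a padded formula below it.
Also $e^\downarrow R\, e^\downarrow=e^\downarrow$ and $e^\downarrow R\, e^\uparrow \subseteq e^\top$,
and symmetrically for the other direction.
Therefore,
\[
	DD=D, \qquad UU=U, \qquad DU \cup UD \subseteq R.
\]
Among the states with $pDp$, choose one in each class of the equivalence $pDqDp$,
and call the chosen states \emph{down lanes}.
They are partially ordered by $D$.
Every pair in $D$ factors through a down lane, because $D=D^{n+1}$.
\emph{Up lanes} are defined in the same way using $U$,
and lanes of different kinds are regarded as different objects.

For a padded $t$, in the environment $(\kappa,\tau(t))$, let
$B_\kappa(t)=(\beta_\kappa(t) \cup e^\bot)^*$.
This is reachability on the edge between $e$ and $t$ in $e[t]$.
The index $\kappa$ is omitted where it is clear.

\begin{definition}
A \emph{track} of $t$ is a pair $(x,y) \in B(t) \setminus R$
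of a down lane $x$, its \emph{entry}, and an up lane $y$, its \emph{exit},
such that $x\,D\,x'\,B(t)\,y'\,U\,y$ holds for no pair of lanes $(x',y') \neq (x,y)$.
The set of tracks is denoted by $\Tr(t)$.
\end{definition}

\begin{lemma}\label{lem_tracks}
If $t$ is padded, then
$\beta(t)=e^\top \cup e^\downarrow R\;\Tr(t)\,R\,e^\uparrow$.
If, in addition, $s$ is padded, $t \leqslant s$ and $\Tr_\kappa(t) \subseteq B_\kappa(s)$,
then $\beta_\kappa(t) \subseteq \beta_\kappa(s)$.
\end{lemma}
\begin{proof}
From $t \equiv e[t]$, one has $\beta(t)=e^\top \cup e^\downarrow B(t)\, e^\uparrow$,
and hence $B(t)=R \cup D\,B(t)\,U$.
A pair in $D\,B(t)\,U$ factors through a pair of lanes in $B(t)$,
and hence through a minimal such pair.
If the minimal pair is in $R$, then so is the original pair, as $DRU \subseteq R$.
Thus $B(t)=R \cup D\,\Tr(t)\,U$, and substituting this gives the formula.
The second statement follows from
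$\beta(s)=e^\top \cup e^\downarrow B(s)\, e^\uparrow$ by monotonicity.
\end{proof}

Two lanes are \emph{linked} if they are equal,
or if they are a down lane $x$ and an up lane $y$ with $xRyRx$.
This is an equivalence relation,
because two lanes of the same kind related by $R$ in both directions coincide.
The two ends of a track are never linked.
For two tracks, let $(x,y) \sim (x',y')$ if they are equal,
or if $x$ is linked to $y'$ and $y$ is linked to $x'$.
This is also an equivalence relation.

\begin{lemma}\label{lem_group}
Let $G=eCe$ be critical, and let $(\kappa,\theta)$ be an environment.
Take the relations of $e$ in the environment $(\kappa,\tau(G)\theta)$ at the top of $G$,
and in $(\kappa\tau(G),\theta)$ at its hole.
Let $X=R\,G^\downarrow R$ and $Y=R\,G^\uparrow R$.
Then $G^\top=e^\top$, $G^\bot=e^\bot$ and $XY \cup YX \subseteq R$.
There is an order isomorphism $\pi$ from the lanes of each kind at the top
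to those at the hole, such that
\[
	x\,X\,p \iff \pi(x)\,D\,p, \qquad p\,Y\,y \iff p\,U\,\pi(y).
\]
It preserves the relation of being linked in both directions.
For a padded $t$ of type $\theta$, it maps $\Tr(G[t])$ bijectively onto $\Tr(t)$.
\end{lemma}
\begin{proof}
The equivalence $G\overline{G} \equiv e$ gives $G^\top \subseteq e^\top$,
and $G \equiv eG$ gives the converse.
The case of $G^\bot$ is symmetric.
Next, $G^\downarrow R\,G^\uparrow \subseteq (Ge)^\top=e^\top$, so $XY \subseteq R$,
and similarly $YX \subseteq R$.

Let $\overline{X}$ be the relation $X$ for $\overline{G}$.
Then $X\overline{X}=D$, $\overline{X}X=D$ and $X=DXD$, each in the appropriate environment.
For a down lane $x$, choose $x'$ with $x\,X\,x'\,\overline{X}\,x$.
Then $x'Dx'$, so $x'$ can be taken to be a lane; this is $\pi(x)$.
If $xXp$, then $x'\,\overline{X}\,x\,X\,p$, that is, $x'Dp$.
The converse follows from $XD=X$.
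In particular, $\pi$ preserves the order,
and the same construction for $\overline{G}$ gives its inverse.
Up lanes are symmetric.

The inclusions $XY, YX \subseteq R$, for $G$ and for $\overline{G}$, show that
$xRy \iff \pi(x)R\,\pi(y)$ and $yRx \iff \pi(y)R\,\pi(x)$.
Finally, $B(G[t])=R \cup X\,B(t)\,Y$,
so that $(x,y) \in B(G[t])$ if and only if $(\pi(x),\pi(y)) \in B(t)$.
\end{proof}

An automorphism of a finite partial order never moves an element to a distinct comparable one.
This will be used in the following form.
\begin{equation}\label{eq_rigid}
	\parbox{0.85\textwidth}{If $\pi$ and $\pi'$ are isomorphisms between the same two orders of lanes,
	and $\pi(x)$ is comparable to $\pi'(x)$, then $\pi(x)=\pi'(x)$.}
\end{equation}

\section{Tracks through a gate}\label{sec_gate}

Fix a padded false formula $t_0$, a padded true formula $t_1 \geqslant t_0$,
and a type $\kappa$ with $\kappa\tau(e)=\kappa$.
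A \emph{gate} $h$ is a pattern $e[\gate(H)]$,
in which every input of $H$ has $ee[\square]$ beneath it.
Its holes are called \emph{ports}, and they are identified with the inputs.
For a set of ports $z$, the formula $h_z$ has $t_1$ at the ports in $z$, and $t_0$ elsewhere.
The set $z$ is called false if $h_z$ is.
A port $c$ is \emph{critical} for a false $z$ if $z \cup \{c\}$ is not false.
In this case the context $G_c$ from the top of $h_z$ to $c$ is critical,
and Lemma~\ref{lem_group} provides an isomorphism $\pi_c$.

The graph $\Gamma_z$ is the configuration graph of $h_z$ under a context of type $\kappa$,
with two changes.
The formula $t_i$ at each port is replaced with the arcs $B(t_i)$ between the states at this port,
and the arcs $R$ are added at the top.
Reachability at the top of $\Gamma_z$ is $B(h_z)$.
At a port that holds a false formula, the arcs outside $R$ are \emph{calls} to this port.

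Let $c$ be critical.
By Lemma~\ref{lem_group}, a path with no calls to $c$
that leads from the top to the top, or from $c$ to $c$, connects a pair in $R$.
Hence \emph{every} path from $c$ to $c$ can be replaced with a single arc at $c$.
This is called a \emph{shortcut} at $c$.

A \emph{run} of a track $T=(x,y)$ of $h_z$ is a path from $x$ to $y$ at the top of $\Gamma_z$.
Apply Lemma~\ref{lem_tracks} to the copy of $e$ directly above a port.
It shows that any excursion into this copy can be replaced
with one that makes at most one call, this call being a track of $t_0$.
So every track has a \emph{reduced run}:
one that has the least possible number of calls, all of them tracks, and no repeated vertices.
A reduced run calls each port at most $n$ times.

In the next three lemmata, $z$ is false and has at least two critical ports.

\begin{lemma}\label{lem_runs}
Every run of a track $T$ calls every critical port.
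A reduced run calls each critical port $c$ exactly once, by the track $\pi_c(T)$.
All reduced runs of $T$ call the critical ports in the same order, denoted by $<_T$.
\end{lemma}
\begin{proof}
The first statement holds because $T \notin R$;
it does not depend on which padded false formulas are at the ports.
Two calls to $c$ could be replaced with one by a shortcut.
The only call $(x',y')$ satisfies $\pi_c(x)\,D\,x'$ and $y'\,U\,\pi_c(y)$,
and so it equals the track $\pi_c(T)$.
If two reduced runs disagreed on the order of $c$ and $d$,
then splicing them at $c$ would give a run with no calls to $d$.
\end{proof}

Two runs \emph{meet} if some vertex of one and some vertex of the other
are reachable from each other without calls.

\begin{lemma}\label{lem_meet}
If reduced runs of $T$ and $T'$ meet, then $T \sim T'$.
In particular, a track is determined by its entry, and also by its exit.
\end{lemma}
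\begin{proof}
Let $T=(x,y)$ and $T'=(x',y')$, and let $c$ be critical.
If the meeting is before the call to $c$ in both runs,
then $\pi_c(x)\,D\,\pi_c(x')\,D\,\pi_c(x)$, and so $x=x'$.
If it is after this call in both runs, then $y=y'$.
If it is before the call in the first run and after it in the second,
then $xRy'$ and $\pi_c(y')R\,\pi_c(x)$, so that $x$ and $y'$ are linked.
The remaining case is symmetric.
In all cases, the ends of $T$ and $T'$
that lie on the same side of $c$ as the meeting are linked.

Then the images of these ends at each critical port are linked,
and so the runs meet at every critical port.
Take two critical ports, $c$ and $d$.
Apply the above to the meeting at $c$ and the call to $d$,
and then to the meeting at $d$ and the call to $c$.
For each of the two tracks, one application involves its entry and the other its exit.
Hence $T \sim T'$.
The last statement follows, because the ends of a track are not linked.
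\end{proof}

\begin{lemma}\label{lem_invariance}
Let $t$ be a padded false formula of the same type as $h_z$.
\begin{enumerate}
\item[(a)] Every entry (exit) of a track of $h_z$ is an entry (exit) of a track of $t$.
\item[(b)] If $(x,y)$ is a track of $t$,
and $T_1$ and $T_2$ are tracks of $h_z$ with entry $x$ and with exit $y$, respectively,
then the orders $<_{T_1}$ and $<_{T_2}$ coincide.
\end{enumerate}
\end{lemma}
\begin{proof}
For a critical port $d$, let $h^d$ be obtained from $h_z$
by putting $\overline{G_d}[t]$ at $d$.
This is a padded false formula of type $\tau(t_0)$.
Hence $h^d$ has the same critical ports and the same environments as $h_z$,
and its graph differs from $\Gamma_z$ only in the calls to $d$.
Also $h^d \equiv t$.

(a) Let $T$ be a track of $h_z$ with entry $x$, and take critical ports $c <_T d$.
A reduced run of $T$ reaches $\pi_c(x)$ without calling $c$ or $d$,
and this path also exists for $h^d$.
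By Lemma~\ref{lem_group} and~(\ref{eq_rigid}),
the isomorphism $\pi_c$ for $h^d$ takes the same value on $x$.
This value is an entry of a track at $c$, and so $x$ is an entry of a track of $h^d$.
Exits are symmetric.

(b) Let $c \neq d$ be critical.
In the graph for $h^d$, follow a reduced run of $T_1$ up to its call to $d$,
make the call $(\pi_d(x),\pi_d(y))$,
and continue with the part of a reduced run of $T_2$ after its call to $d$.
This is a run of $(x,y)$, and it must call $c$.
Thus $c <_{T_1} d$ or $d <_{T_2} c$.
In other words, $d <_{T_1} c$ implies $d <_{T_2} c$.
\end{proof}

\begin{lemma}\label{lem_monotone}
Let $z \subseteq z'$.
Every arc of $\Gamma_z$, other than a call to a port in $z' \setminus z$,
is an arc of $\Gamma_{z'}$, and arcs that are not calls do not become calls.
If $z'$ is false and $c$ is critical for $z$,
then $c$ is critical for $z'$ and has the same environment and the same calls,
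and $\tau(h_z)=\tau(h_{z'})$.
\end{lemma}
\begin{proof}
The first part is monotonicity; the arcs $R$ at a changed port remain because $t_1$ is padded.
For the second part, the contexts $G_c$ for $z$ and for $z'$
have comparable types that lie in a finite group.
A partial order on a finite group compatible with multiplication is trivial,
since $1 \leqslant \gamma$ implies $1 \leqslant \gamma \leqslant \gamma^2 \leqslant \ldots \leqslant 1$.
So these types are equal.
\end{proof}

\section{A gate with two ports in general position}

Take a complete binary tree of height $2N$,
with internal nodes labelled with $\lo$ at even depths and with $\leftrightarrow$ at odd depths.
Replace each leaf with a node $\lo$ that has an $\la$-input and a $\lb$-input as its children.
The block of the gate $h$ consists of two copies of this tree, \emph{left} and \emph{right},
joined by a node $\to$.

Four ports are chosen at random.
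In the right copy, choose a path from the root to a leaf uniformly,
and let $u'$ be the $\la$-input of this leaf.
For $0 \leqslant i < N$, let the \emph{candidate} $w_i$ be the leftmost $\lb$-input
in the subtree that branches off the path at its node of depth $2i$.
Let $w$ be a uniformly chosen candidate.
Independently, do the same in the left copy with $\la$ and $\lb$ interchanged,
obtaining a $\lb$-input $w'$ and an $\la$-input $u$.
The only adjacent pair among these four ports is $u,w$.
Thus, the sets
\[
	z_0=\{u',w'\}, \qquad z_u=z_0 \cup \{u\}, \qquad z_w=z_0 \cup \{w\}
\]
are false, whereas $z_*=z_0 \cup \{u,w\}$ is not.
The set $S$ of ports critical for $z_0$ is called the \emph{skeleton}.
It consists of the right $\lb$-inputs adjacent to $u'$
and the left $\la$-inputs adjacent to $w'$.
All right $\lb$-inputs are critical for $\{u\}$ and for $z_u$,
and all left $\la$-inputs are critical for $\{w\}$ and for $z_w$.

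The first claim is that no linear order keeps the candidates apart from the skeleton.
It is in the spirit of the lower bounds on the contiguity of cographs~\cite{CG}.

\begin{claim}\label{cl_interleave}
Fix a linear order on the right $\lb$-inputs.
Let $\mu$ be the greatest size of a set of candidates
with no skeleton port between any two of them.
Then the expected value of $\mu$ is at most $\sqrt{5N}$.
\end{claim}
\begin{proof}
Let $i<j$. The first $2i+1$ steps of the path determine $w_i$.
For $i \leqslant l < j$, let $v$ be the node of the path at depth $2l+1$,
and let $w^*$ be the least $\lb$-input below $v$ that is greater than $w_i$.
If there is none, then $w_j>w_i$ is impossible.
Otherwise, with probability $\frac{1}{2}$, the next step leads away from $w^*$.
Then $w^* \in S$, and $w_j>w_i$ implies $w_i<w^*<w_j$.
So the probability that $w_j>w_i$ with no skeleton port between them is at most $2^{i-j}$,
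and the same holds for $w_j<w_i$.
The expected number of ordered pairs of candidates with no skeleton port between them
is therefore at most $N+4N$, and this number is at least $\mu^2$.
\end{proof}

Before making the random choice, fix a reduced run for every track, every false set and every $\kappa$.
For $z_0$, $z_u$ and $z_w$, the calls to the skeleton
split each of these runs into \emph{segments} numbered $0, \ldots, |S|$.
The \emph{position} of a critical port $v \notin S$ on a track
is the number of the segment that calls it.
Let $I_u$ be the set of all $j$ such that,
for some track of $h_{z_0}$, its $j$-th segment calls $u$.
Define $I_w$ similarly.
These sets depend on $\kappa$.
By Lemma~\ref{lem_meet}, there are at most $n$ tracks, and hence $|I_u|,|I_w| \leqslant n^2$.

\begin{claim}\label{cl_generic}
For $N$ large enough, the four ports can be chosen so that, for every $\kappa$,
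the position of $w$ on every track of $h_{z_u}$ is outside $I_u$,
and the position of $u$ on every track of $h_{z_w}$ is outside $I_w$.
\end{claim}
\begin{proof}
By symmetry, it is enough to show that the first condition fails with probability tending to zero.
For each $\kappa$, the tracks of $h_{\{u\}}$ define at most $n$ orders on the right $\lb$-inputs.
These orders are independent of $u'$, and so Claim~\ref{cl_interleave} applies to them.

Fix $u'$, $w'$, $u$ and $\kappa$, a track $T$ of $h_{z_u}$, and a number $j \in I_u$.
None of these depends on the choice of $w$ among the candidates.
Let $A$ be the set of candidates with position $j$ on $T$.
Let $c$ and $c'$ be the skeleton ports called just before and just after
the $j$-th segment of $T$; one of them may be absent.
Remove all calls to $u'$, $w'$, $c$ and $c'$ from the fixed runs for $\{u\}$.
This leaves at most $n(4n+1)$ pieces, each a path in $\Gamma_{z_u}$.
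For $v \in A$, the call that $T$ makes to $v$ is also made by one of the runs for $\{u\}$,
by Lemmata~\ref{lem_group}, \ref{lem_runs} and~\ref{lem_monotone}.
Assign $v$ to the piece containing this call.

Suppose that a piece calls a skeleton port $d$ between two ports $v$ and $v'$ assigned to it.
Follow the run of $T$ to $v$, then the piece to $v'$, and then the run of $T$ to its end.
This is a run of $T$.
If $d <_T c$, this run visits $d$ both before and after its only call to $c$,
and a shortcut at $d$ gives a run that does not call $c$.
This contradicts Lemma~\ref{lem_runs}.
The other case, $c' <_T d$, is symmetric.

Thus $A$ is a union of at most $n(4n+1)$ sets of the kind bounded in Claim~\ref{cl_interleave}.
The number of triples $(\kappa,T,j)$ and the number of orders are bounded independently of $N$.
So the expected number of unsuitable candidates is $O(\sqrt{N})$, out of $N$.
\end{proof}

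Fix a choice of $N$ and of the four ports as in Claim~\ref{cl_generic}.

\begin{claim}\label{cl_flip}
Let $T=(x,y)$ be a track of $h_{z_0}$, which calls the skeleton in the order $c_1,\ldots,c_m$,
and has segments $\sigma_0,\ldots,\sigma_m$.
Assume that $\sigma_i$ is the only segment that calls $u$.
Then $h_{z_u}$ has a track $T_1$ with entry $x$ and a track $T_2$ with exit $y$,
both calling the skeleton in the order $c_1,\ldots,c_m$.
The track $T_1$ makes the same calls as $T$ at $c_1,\ldots,c_i$,
and $T_2$ makes the same calls as $T$ at $c_{i+1},\ldots,c_m$.
Furthermore, some segment $\sigma_j$ with $j \neq i$ calls $w$.
The same holds with $u$ and $w$ interchanged.
\end{claim}
\begin{proof}
The tracks $T_1$ and $T_2$ exist and have the same order,
by Lemmata~\ref{lem_monotone} and~\ref{lem_invariance}.
For $j \leqslant i$, the run of $T$ up to its call to $c_j$ is a path in $\Gamma_{z_u}$.
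By~(\ref{eq_rigid}), the value $\pi_{c_j}(x)$ is the same for $z_0$ and for $z_u$,
so that $T$ and $T_1$ make the same call to $c_j$.
Continuing this path along the run of $T_1$ gives a run of $T_1$, which must call all of $S$.
Hence every skeleton port that precedes $c_j$ on $T_1$ is among $c_1,\ldots,c_{j-1}$.
This shows that the order of the skeleton on $T_1$ begins with $c_1,\ldots,c_i$.
Symmetrically, $T_2$ agrees with $T$ at $c_{i+1},\ldots,c_m$,
and its order ends with these ports.

Let $j$ be the position of $w$ on $T_1$ and on $T_2$.
Since $i \in I_u$, Claim~\ref{cl_generic} gives $j \neq i$.
Then $\sigma_j$ is a path in $\Gamma_{z_u}$
with the same endpoints as the $j$-th segment of $T_1$ (if $j<i$) or of $T_2$ (if $j>i$).
Substituting $\sigma_j$ for that segment gives a run, which must call $w$.
So $\sigma_j$ calls $w$.
\end{proof}

\section{How to pass through a true gate}\label{sec_passing}

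Consider the partial order of all types $\kappa$ with $\kappa\tau(e)=\kappa$,
and let the \emph{height} of $\kappa$ be the length of the longest chain below it.
Multiplication by $\tau(G)$ on the right, for a critical $G=eCe$,
is an automorphism of this order, and therefore preserves heights.

The proof is by induction on $k$, with the following hypothesis:
\emph{there are a padded false $t_0$ and a padded true $t_1 \geqslant t_0$,
with $\beta_\kappa(t_0) \subseteq \beta_\kappa(t_1)$ for all $\kappa$ of height less than $k$}.
For $k=0$, apply $e$ to the given pair.
For the induction step, construct the gate of the previous section out of $t_0$ and $t_1$.

For any $\kappa$, the type above port $u$ for $z_0$
is less than or equal to the type above it for $z_w$.
The latter is $\kappa\tau(G_u)$, which has the same height as $\kappa$.
The same applies to $w$ and $z_u$.
Thus,
\begin{equation}\label{eq_height}
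	\parbox{0.85\textwidth}{for $z_0$, each of the ports $u$ and $w$
	either has the same environment as when it is critical (for $z_w$ and $z_u$, respectively),
	or lies under a type of smaller height than $\kappa$.}
\end{equation}

\begin{claim}\label{cl_rigid}
If both $u$ and $w$ satisfy the first alternative in~(\ref{eq_height}),
then each fixed run for $z_0$ calls $u$ exactly once and $w$ exactly once,
and these calls are in different segments.
\end{claim}
\begin{proof}
Suppose that a run does not call $w$.
Then it calls $u$, for otherwise it would be a path in $\Gamma_{z_u}$,
connecting a pair outside $R$ without calling the critical port $w$.
The run is a path in $\Gamma_{z_w}$, where $u$ is critical.
If it called $u$ twice, there would be a shortcut at $u$.
This shortcut is an arc of $\Gamma_{z_0}$ as well, because the environment of $u$ is the same,
and so the run would not be reduced.
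Hence the run calls $u$ exactly once, and then it calls $w$ by Claim~\ref{cl_flip}.
This contradiction shows that every run calls $w$.

The tracks at $w$ form as many $\sim$-classes as the tracks of $h_{z_0}$.
This follows from Lemma~\ref{lem_group}, applied to $w$ and to a skeleton port for $z_u$,
and to the same skeleton port for $z_0$.
Runs that call $w$ by equivalent tracks meet.
So, by Lemma~\ref{lem_meet}, different classes of tracks of $h_{z_0}$
use disjoint non-empty sets of classes at $w$.
By counting, each run uses only one class at $w$.
It cannot make the same call twice.
It cannot make two distinct equivalent calls either,
because the entry of the first would be linked to the exit of the second,
and both calls could be omitted.
So each run calls $w$ exactly once.

Symmetrically, each run calls $u$ exactly once.
The segments are different by Claim~\ref{cl_flip}.
\end{proof}

Fix a skeleton port $c$.
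In the next claim, entries and exits are those of the tracks for $z_0$.

\begin{claim}\label{cl_bijection}
Let $\kappa$ have height $k$.
Then the paths in $\Gamma_{z_*}$ with no calls to $c$
realize a bijection from the entries at the top to the entries at $c$,
and a bijection from the exits at $c$ to the exits at the top.
\end{claim}
\begin{proof}
Let the \emph{sources} be the entries at the top and the exits at the skeleton ports,
and let the \emph{targets} be the entries at the skeleton ports and the exits at the top.
These sets are the same for $z_0$, $z_u$ and $z_w$,
by Lemmata~\ref{lem_invariance}(a) and~\ref{lem_monotone}.
In each of the three cases, the segments define a bijection from sources to targets,
denoted by $\nu_0$, $\nu_u$ and $\nu_w$.
Label each source and each target with the number of its segment
and with the order of the skeleton on its track, both taken for $z_0$.
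Let $O_u$ and $O_w$ be the sets of sources
of those segments for $z_0$ that call $u$ and $w$, respectively.

Assume that each run for $z_0$ calls $u$ in exactly one segment.
Then, by Claim~\ref{cl_flip}, the labels taken for $z_u$ would be the same.
So $\nu_u$ preserves labels.
By the same claim, it agrees with $\nu_0$ outside $O_u$, and hence $\nu_u(O_u)=\nu_0(O_u)$.
A segment for $z_u$ that begins in $O_u$ has its number in $I_u$.
By Claim~\ref{cl_generic}, it does not call $w$, and so it is a path in $\Gamma_{z_*}$.
The symmetric statements hold for $w$.

The next step is to find a label-preserving bijection $\nu$ from sources to targets,
realized by paths in $\Gamma_{z_*}$ with no calls to the skeleton.
There are two cases.
\begin{itemize}
\item
	Both $u$ and $w$ satisfy the first alternative in~(\ref{eq_height}).
	By Claim~\ref{cl_rigid}, the above applies to both ports, and $O_u \cap O_w=\varnothing$.
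	Let $\nu$ be $\nu_u$ on $O_u$, $\nu_w$ on $O_w$, and $\nu_0$ elsewhere.
\item
	One of the ports, say $u$, lies under a type of height less than $k$.
	By the induction hypothesis, the calls to $u$ in $\Gamma_{z_0}$
	remain arcs when $t_1$ is put at $u$.
	So each run for $z_0$ is a path in $\Gamma_{z_u}$, and therefore calls $w$.
	It does so in only one segment,
	for otherwise a shortcut at $w$ in $\Gamma_{z_u}$ would skip a skeleton port.
	Let $\nu=\nu_w$, realized by the segments for $z_w$ on $O_w$,
	and by the segments for $z_0$ elsewhere.
\end{itemize}
Start from an entry at the top,
and alternately apply $\nu$ and make the call that begins at the target reached.
Since labels are preserved, the resulting path calls each skeleton port exactly once,
and ends in an exit at the top.
Since $\nu$ is a bijection, and the tracks at a port match entries with exits bijectively,
different paths have no sources or targets in common.
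Cutting these paths at $c$ gives the two bijections.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Let $t=h_{z_0}=G_c[t_0]$, and let $F$ be the context obtained from $h_{z_*}$
by removing the formula at $c$.
Define
\[
	t^+=(F\,\overline{G_c})^{n!}[t].
\]
Both formulas are padded, $t$ is false, and $t^+$ is true.
Since $F \geqslant G_c$, one has $F\overline{G_c} \geqslant e$, and so $t^+ \geqslant t$.

Let $\kappa$ have height less than $k$.
The formula $t^+$ is obtained from $(G_c\overline{G_c})^{n!}[t] \equiv t$
by replacing $t_0$ with $t_1$ at the ports $u$ and $w$ in each copy of $G_c$.
By~(\ref{eq_height}), these ports lie under types of height less than $k$.
So $\beta_\kappa(t) \subseteq \beta_\kappa(t^+)$ by the induction hypothesis.

Let $\kappa$ have height $k$, and consider $e[t^+]$ under a context of type $\kappa$.
Each copy of $F$ has a type at least $\kappa$ above it, and a type at least $\tau(t_0)$ below it.
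So the paths of Claim~\ref{cl_bijection} are realized in each copy.
Similarly, each copy of $\overline{G_c}$ realizes $\pi_c^{-1}$ on the entries going down,
and $\pi_c$ on the exits going up.
Thus all copies of $F\overline{G_c}$ realize the same permutation of the entries of $t$ going down,
and the same permutation of its exits going up.
The $n!$-th powers of these permutations are identities.
Hence, for each track $(x,y)$ of $t$, the walker can descend from $x$ at the top of $t^+$
to $x$ at the top of the innermost $t$, pass to $y$, and climb to $y$ at the top.
This shows that $\Tr_\kappa(t) \subseteq B_\kappa(t^+)$,
and $\beta_\kappa(t) \subseteq \beta_\kappa(t^+)$ by Lemma~\ref{lem_tracks}.

So the pair $t,t^+$ satisfies the hypothesis for $k+1$.
After finitely many steps, the inclusion holds for all $\kappa$ with $\kappa\tau(e)=\kappa$.
For an arbitrary $\kappa$, it holds for $\kappa\tau(e)$,
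and then for $\kappa$ itself, because $t_i \equiv e[t_i]$.
This proves~(\ref{eq_goal}), the Main Lemma and Theorem~\ref{thm_main}.
\end{proof}

\section{Repeated complementation gives an infinite hierarchy}

For $d \geqslant 1$, let $\PP_{d+1}$ be the least class that is closed under $\W$
and contains all languages in $\PP_d$ along with their complements.
These classes allow any nesting of positive tests, and count only the nesting of negations.
Their union is FO+TC, by the characterization of this logic through nested automata~\cite{tCS};
this fact is not used below.

\begin{theorem}\label{thm_hierarchy}
For every $d \geqslant 1$, the class $\PP_d$ is not closed under complementation.
In particular, $\PP_d \subsetneq \PP_{d+1}$.
\end{theorem}
\begin{proof}
Formulas of level $1$ have atoms $0$ and $1$.
Formulas of level $d+1$ are written with fresh copies of all symbols,
and their atoms are lists of formulas of level $d$, arranged along a path.
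Such an atom is true if it has an odd number of true members.

By induction on $d$, the test ``the subtree at the marked node is a true formula of level $d$''
is in $\PP_d$, and so is the set $L_d$ of true formulas of level $d$.
Indeed, the automaton for $L$ can be started at any node.
At level $d+1$, it evaluates an atom by walking along the list,
applying the test for level $d$ and its complement to each member.

It remains to show that $\PP_d$ is blind for formulas of level $d$,
for then the complement of $L_d$ is not in $\PP_d$.
This is known for $d=1$. Assume it for $d$.
Given a finite subfamily of $\PP_d$, take a false $t_0$ and a true $t_1 \geqslant t_0$ of level $d$.
Consider the lists of $i$ copies of $t_1$ followed by $m-i$ copies of $t_0$, for $0 \leqslant i \leqslant m$.
Their types are non-decreasing in $i$, and so, for large $m$, two consecutive lists have the same type.
These are atoms of level $d+1$ with opposite truth values,
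and they are interchangeable with respect to the given languages as well as their complements.
Thus the languages in $\PP_d$ and their complements form a class that is blind for level $d+1$.
By repeated application of the Main Lemma, so is $\PP_{d+1}$.
\end{proof}

\section{UTWA are stronger than DTWA}

Define \emph{expressions} $t$ and their blocks $H$ by
\[
	t ::= 0 \mid 1 \mid t \oplus t \mid \mathsf{s}(H),
	\qquad
	H ::= \# \mid \bullet \mid f(H,t,H).
\]
In each $\mathsf{s}(H)$, the block must have exactly two leaves $\bullet$,
not counting those in its subexpressions.
The value of $\mathsf{s}(H)$ is the value of the middle argument
of the lowest common ancestor of these two leaves,
and $\oplus$ is addition modulo $2$.
Let $L_\oplus$ be the set of expressions with value $1$.

\begin{theorem}\label{thm_utwa}
Both $L_\oplus$ and its complement are recognized by UTWA.
No DTWA recognizes $L_\oplus$.
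\end{theorem}

A UTWA first checks deterministically that the tree is an expression.
Then it evaluates it, keeping one bit, which is flipped at every visited leaf $1$.
At $\oplus$, it visits both arguments in turn.
At $\mathsf{s}$, it finds the left $\bullet$ of the block,
climbs to some node $f$ entered from its first argument,
evaluates the middle argument,
descends into the third argument to a leaf $\bullet$,
and climbs back to $\mathsf{s}$.
Exactly one choice of these paths succeeds,
and so the automaton obtains the value by a unique computation.

Now suppose that a DTWA recognizes $L_\oplus$.
It is first converted into a system of permutations,
by Sipser's traversal of the tree of computations~\cite{Sipser},
as in~\cite{MSS,KO,OAI2}.

Put the configurations on the edges, with each state directed either down or up.
The next configuration can be assumed to depend only on the state,
on the label of the node approached, and on the edge by which it is approached;
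the child number is found by a step to the parent and back.
Acceptance of $t$ then depends only on the partial function $\varphi_t$
from downward states to upward states on its top edge.

Replace each configuration with two \emph{wires}, one in each direction.
At each node, group every configuration that leaves the node with all those that move to it;
a configuration with no move forms a group on its own.
Order each group cyclically, and connect the incoming wire of each member
to the outgoing wire of the next.
In this way every pattern defines a bijection
from the incoming wires on its boundary to the outgoing ones, and these bijections compose.
The configurations that lead to an upward state $q$ on the top edge form a tree,
and the wires go around this tree.
So the cycle through $q$ in the permutation defined by $t$
consists of $q$ and $\varphi_t^{-1}(q)$.
Hence this permutation determines whether $t$ is accepted.

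The \emph{distance} between two bijections is the number of incoming wires on which they differ.
Let $\delta$ be the least distance between expressions with different values; then $\delta>0$.
Putting two patterns into the same surroundings does not increase the distance,
because the paths from the boundary are disjoint,
and a path can change only if it uses one of the differing wires.
Thus, if patterns at distance at most $\delta$ yield expressions with different values,
then there are exactly $\delta$ differing wires, and they lie on $\delta$ distinct paths.
In this case, the permutation by which the expressions differ
has the same non-trivial cycle lengths as the one by which the patterns differ.

\begin{claim}\label{cl_three}
There are expressions with values $0$ and $1$, at distance $\delta$,
which differ by a product of disjoint cycles of length three.
\end{claim}
\begin{proof}
The proof uses a normalization of patterns in the manner of~\cite{BCdet}.
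Let $t_0$ and $t_1$ have values $0$ and $1$ and be at distance $\delta$.
Consider the blocks with no leaves $\bullet$ of their own and with one hole in place of a sub-block.
Let $E$ be an idempotent in the minimal ideal of the semigroup of their bijections.
It has some number $r$ of paths from the top to the hole, and as many in the other direction.
Cutting these paths in the middle gives a factorization $E=VV'$,
with $r$ wires in each direction between the factors.
Since $E$ is idempotent, $V'V$ is the identity.

Attach $V'$ above each pattern and $V$ below each of its holes.
The resulting \emph{reduced} patterns have $r$ wires in each direction at each port.
Composing them corresponds to composing the original patterns with copies of $E$ between them.
The reduced versions of the above one-hole blocks form a group, whose identity is $V'V$.
Therefore, in each of its elements, every path crosses from one port to the other.
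Let $o$ be the reduced leaf $\#$, and number the wires so that $o$ connects equal numbers.
Let $P_i$ be the reduced pattern $f(\square,t_i,\square)$,
with port $0$ at the top and ports $1$ and $2$ at the holes.

Call a pattern $P$ \emph{normal} if $P[\square,o]$ and $P[o,\square]$ are identities.
In this case, the path in $P[o,o]$ that begins on wire $x$
visits each hole exactly once, on wire $x$, and ends on wire $x$.
So, for each $x$, the pattern $P$ connects the wires numbered $x$ at the three ports
in one of the two cyclic orders.

Let $P$ be $P_0$ or $P_1$, possibly with group elements attached to its ports.
It can be made normal by attaching group elements to any two of its three ports.
For ports $1$ and $2$, take $g_1=P[\square,o]^{-1}$ and $g_2=P[g_1[o],\square]^{-1}$.
Then $P[g_1[o],o]=o$, so that $g_2[o]=o$, and $P[g_1,g_2]$ is normal.
For ports $0$ and $2$, take $g_0=P[\square,o]^{-1}$ and $g_2=(g_0P[o,\square])^{-1}$;
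again $g_2[o]=o$, and $g_0P[\square,g_2]$ is normal.
The third case is symmetric.

Make $P_0$ normal, and attach the same elements to $P_1$.
The distance between the two patterns is at most $\delta$,
and so, at some port, they differ on at most $\delta/3$ incoming wires.
Make the second pattern normal using the other two ports.
This does not change the ports to which the incoming wires of the chosen port lead.
Hence the two normal patterns have different cyclic orders for at most $\delta/3$ numbers $x$,
and each such $x$ contributes one cycle of length three to their difference.
Putting $\bullet$ into both holes and $\mathsf{s}$ on top
gives expressions with values $0$ and $1$, which are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_utwa}]
Let $t_0$ and $t_1$ be as in Claim~\ref{cl_three},
and take the sum of a large number of copies of $t_0$.
Replacing any one copy with $t_1$ changes the value.
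So the $\delta$ differing wires of each copy lie on $\delta$ distinct paths from the top,
and the total number of such paths is bounded.
By the pigeonhole principle and the Erd\H{o}s--Szekeres theorem,
there are four copies in which the corresponding wires lie on the same paths,
and which each of these paths visits in the order $1,2,3,4$ or in the reverse order.

Each cycle of length three involves three of the paths.
Regard them as three strands running past the four copies.
Replacing a copy with $t_1$ inserts a diagram $J$ on these strands, the same for each copy.
If all three strands have the same direction, then $J$ is a cyclic permutation, and $J^4=J$.
Otherwise, one strand of $J$ crosses, and the other two turn back, one on each side.
In $J^2$, the two turns in the middle join the two crossing strands into one,
so that $J^2=J$, and again $J^4=J$.

Thus, replacing one of the four copies gives the same permutation as replacing all four.
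The two resulting expressions have values $1$ and $0$, and this contradicts $\delta>0$.
\end{proof}

\section{Conclusion}

No number of pebbles suffices to complement, or to determinize,
one particular tree-walking automaton without pebbles.
The three transitive closure logics considered in~\cite{EH07} are therefore distinct on trees,
and the full logic does not collapse to any bounded nesting of negations.

Together with~\cite{MO}, Theorem~\ref{thm_utwa} places UTWA strictly between DTWA and NTWA.
By the observation made in~\cite{MO},
it also follows that unambiguous graph-walking automata cannot be determinized.
One question of that paper is not settled here:
whether UTWA are closed under complementation.
The proof of the Main Lemma does not apply to it,
because the true formulas it constructs have many witnesses.

\end{document}
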